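\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\SG}{\operatorname{SG}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fy}{\varphi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathscr S}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Microlocality and microellipticity]{A short proof of microlocality and microellipticity for global wave-front sets of Banach and Fr\'echet space types}
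\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Wave-front, micro-local, pseudo-differential, SG calculus}
\subjclass[2020]{35A18, 35S05, 47G30}

\begin{document}

\begin{abstract}
We give a short proof, in full generality, of the theorem of Coriasco, Johansson and Toft on microlocality and microellipticity of $\SG$ pseudo-differential operators with respect to the global wave-front sets $\WF_{\cB}(f)$. Only the leading term of the composition formula is used. A commutator identity takes the place of asymptotic expansions, and a convergent geometric series takes the place of asymptotic summation. One argument covers the three components of the wave-front set, all quantizations, and sequences of spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

Suppose that a temperate distribution $f$ solves an equation $Af=g$, and that we know where $g$ is regular and where it decays. What can be said about $f$? If $A=a(D)$ has constant coefficients, then one divides $\widehat g$ by $a$ at those frequencies where $a$ is not too small. If the symbol $a$ also depends on $x$, then division inverts $A$ only up to an error of lower order, and localization in $x$ and $\xi$ produces further errors. A proof of regularity has to dispose of both kinds of errors.

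The answer is expressed in terms of global wave-front sets. For the Schwartz space and weighted Sobolev spaces these go back to Melrose \cite{Me} and to Coriasco and Maniccia \cite{CoMa}; see also \cite{Co}. In \cite{CJT}, Coriasco, Johansson and Toft defined such sets $\WF^\tau_{\cB}(f)$, of the three types $\tau=\psi$, $e$ and $\psi e$, for a large class of Banach and Fr\'echet spaces $\cB$, including the modulation spaces. Their main result \cite[Theorem 3.1]{CJT} states that
\begin{equation}\label{main}
\WF^\tau_{\cC}(\op_t(a)f)\subseteq \WF^\tau_{\cB}(f)
\subseteq \WF^\tau_{\cC}(\op_t(a)f)\cup \Char^\tau_{(\omega_0)}(a),
\end{equation}
when $a\in\SG^{(\omega_0)}_{r,\rho}$ and the spaces $\cB$ and $\cC$ differ by the weight $\omega_0$. The two inclusions are known as microlocality and microellipticity. They were recently applied to products of Besov distributions in \cite{MoVH}.

The proof in \cite{CJT} depends on a microlocal parametrix for each of the three types. Its construction involves a chain of nested cutoffs, asymptotic expansions which track the supports of the errors, and an asymptotic sum. The shortest proofs known to us are those for the scattering calculus, where $r=\rho=1$ (cf. \cite{HJS,Hi,Va}). There the three types are merged by compactifying phase space. The full expansion of a composition is used to show that operator wave-front sets behave well under products, and a microlocal parametrix is then obtained by asymptotic summation.

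In this paper we prove \eqref{main}, under the hypotheses of \cite{CJT}, without any asymptotic series. Let $A=\op_t(a)$, and let $K_1=\fy_1\,\psi_1(D)$ be a cutoff operator at the point under consideration. The argument has three steps.
\begin{itemize}
\item If $K$ is a smaller cutoff operator, then $KP(1-K_1)$ is smoothing for \emph{every} $P$ in the calculus. This follows from a one-line commutator identity (Lemma \ref{local}), and $P=A$ gives the first inclusion.

\item If $R$ has negative order, then $1-R$ has a left inverse $Q$ modulo smoothing operators. It comes from a geometric series which converges in the Hilbert--Schmidt norm (Lemma \ref{inverse}). No localization is involved here.

\item If $b=1/a$ on the support of $\fy_1\otimes\psi_1$, then the operator $(1-K_1)+\op(b)K_1A$ is of the form $1-R$. Multiplying it by $KQ$ and taking $P=Q$ in the first step, we get
$$
Kf=KQ\op(b)\,K_1Af \mod \cS ,
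$$
which gives the second inclusion.
\end{itemize}
Since $P$ is arbitrary in the first step, we never need to know where an error term is supported. Operator wave-front sets, Borel's lemma, the description of $\WF_{\cB}(f)$ by characteristic sets and the invariance of these sets under changes of quantization all drop out. No result from \cite{CJT} is used.

The individual devices are not new, and our contribution is the way they are combined. The compactification is that of \cite{Co,Me}; see also \cite{CoSc}. Proving pseudo-locality by iterated commutators is folklore, in the spirit of Beals \cite{Be}, and so is the completion of a locally elliptic operator to a globally elliptic one. The statement of Lemma \ref{inverse} is a special case of the usual theorem on elliptic parametrices. Our proof of it borrows the use of Leibniz' rule from the theory of inverse-closed algebras (cf. \cite{Be,GrKl,LMN}).

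Section \ref{sec1} contains the definitions and the one result that we quote. In Section \ref{sec2} we prove the cutoff lemma, and note that it also gives the characterization of $\cB$ by $\WF_{\cB}(f)=\emptyset$. The inclusions \eqref{main} are proved in Section \ref{sec3}, and sequences of spaces are treated in Section \ref{sec4}. Theorem numbers in \cite{CJT} refer to the journal version.

\section{Preliminaries}\label{sec1}

Throughout, $r,\rho\in[0,1]$, $\eabs x=(1+|x|^2)^{1/2}$, and
$$
\sigma(x,\xi)=\eabs x\eabs \xi ,\qquad h(x,\xi)=\eabs x^{-r}\eabs \xi^{-\rho}.
$$
For a positive function $\omega$ on $\rr{2d}$, the class $\SG^{(\omega)}_{r,\rho}$ is formed by the smooth functions $a$ which satisfy
\begin{equation}\label{symbol}
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\le C_{\alpha,\beta}\,\omega(x,\xi)\eabs x^{-r|\alpha|}\eabs \xi^{-\rho|\beta|}
\end{equation}
for all $\alpha$ and $\beta$. We write $\omega\in\mathscr P_{r,\rho}$ if $\omega\in \SG^{(\omega)}_{r,\rho}$ and $\omega(X+Y)\le C\omega(X)\eabs Y^{N}$ for some $C$ and $N$. This class contains all weights $\eabs x^m\eabs\xi^\mu$, and is closed under products and reciprocals.

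For $t\in\mathbf R$ we put
$$
\op_t(a)f(x)=(2\pi)^{-d}\iint e^{i\langle x-y,\xi\rangle}a((1-t)x+ty,\xi)f(y)\,dyd\xi ,
$$
in the sense of distributions, and $\op=\op_0$. We also set
$$
\Psi(\omega)=\op(\SG^{(\omega)}_{r,\rho}),\quad \Psi^m=\Psi(\sigma^m),\quad
\Psi=\bigcup_m\Psi^m,\quad \Psi^{-\infty}=\bigcap_m\Psi^m .
$$
Then $\Psi(\omega)\subseteq\Psi$ when $\omega\in\mathscr P_{r,\rho}$. The operators in $\Psi^{-\infty}$ have Schwartz functions as symbols and kernels, and so they map $\cS'=\cS'(\rr d)$ into $\cS=\cS(\rr d)$.

All that we need from the symbolic calculus is its leading term.

\begin{prop}\label{calculus}
Let $r,\rho\in[0,1]$, $s,t\in\mathbf R$, $\omega_j\in\mathscr P_{r,\rho}$ and $a_j\in\SG^{(\omega_j)}_{r,\rho}$ for $j=1,2$. Then
\begin{enumerate}
\item $\op_t(\SG^{(\omega_1)}_{r,\rho})=\Psi(\omega_1)$, and these operators are continuous on $\cS$ and on $\cS'$;
\item $\op_s(a_1)\op_t(a_2)-\op(a_1a_2)\in\Psi(\omega_1\omega_2h)$.
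\end{enumerate}
\end{prop}

This is contained in Theorems 18.5.4, 18.5.10 and 18.6.2 of \cite{Ho}, for the metric $\eabs x^{-2r}|dx|^2+\eabs\xi^{-2\rho}|d\xi|^2$. An elementary treatment is given in \cite[Section 1.2]{NiRo}. In particular,
\begin{equation}\label{rules}
\Psi(\omega_1)\Psi(\omega_2)\subseteq\Psi(\omega_1\omega_2),\qquad
[\Psi(\omega_1),\Psi(\omega_2)]\subseteq\Psi(\omega_1\omega_2h),
\end{equation}
and $\Psi^{-\infty}$ is a two-sided ideal in $\Psi$. By (1), the next definition from \cite{CJT} does not depend on the quantization.

\begin{defn}\label{ordered}
A Banach or Fr\'echet space $\cB$ with continuous embeddings $\cS\subseteq\cB\subseteq\cS'$ is \emph{$\SG$-admissible} if the operators in $\Psi^0$ are continuous on $\cB$. A pair $(\cB,\cC)$ of such spaces is \emph{$\SG$-ordered} with respect to $\omega_0\in\mathscr P_{r,\rho}$ if the operators in $\Psi(\omega_0)$ are continuous from $\cB$ to $\cC$, and those in $\Psi(1/\omega_0)$ from $\cC$ to $\cB$.
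\end{defn}

Let $\mathbf B^d$ be the closed ball obtained by adding to $\rr d$ an end point $x_0\infty$ for each ray $\mathbf R_+x_0$, $x_0\ne0$. We identify neighbourhoods in $\mathbf B^d$ with their traces on $\rr d$. A neighbourhood of $x_0\infty$ is thus a set which contains all sufficiently large $x$ in some open cone around $x_0$.

A \emph{cutoff} at $y\in\mathbf B^d$ is a smooth function $\fy:\rr d\to[0,1]$ which equals $1$ in a neighbourhood of $y$, with one further condition. If $y$ is finite, then $\fy$ has compact support. If $y$ is infinite, then $\fy$ vanishes near the origin and is positively homogeneous of degree $0$ outside a ball. Every neighbourhood of $y$ contains the support of a cutoff at $y$. All cutoffs belong to the class $S^0$ of smooth functions with $\partial^\alpha\fy=O(\eabs x^{-|\alpha|})$ for every $\alpha$.

A \emph{cutoff operator} at $z=(y,\eta)\in\mathbf B^d\times\mathbf B^d$ is an operator
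$$
K=\fy\,\psi(D)=\op(\fy\otimes\psi)\in\Psi^0,
$$
where $\fy$ is a cutoff at $y$ and $\psi$ is a cutoff at $\eta$.

\section{Global wave-front sets}\label{sec2}

We first restate the definitions of \cite{CJT} in this language. To a pair $(x_0,\xi_0)$ and a type $\tau=\psi$, $e$ or $\psi e$ we attach the point
$$
z=(x_0,\xi_0\infty),\qquad z=(x_0\infty,\xi_0)\qquad\text{or}\qquad z=(x_0\infty,\xi_0\infty),
$$
respectively. Here the vectors which determine a direction are required to be non-zero.

\begin{defn}\label{wfdef}
Let $\cB\subseteq \cS'$, $f\in\cS'$ and $a\in\SG^{(\omega_0)}_{r,\rho}$, and let $z$ be attached to $(x_0,\xi_0)$ and $\tau$.
\begin{enumerate}
\item $(x_0,\xi_0)\notin\WF^\tau_{\cB}(f)$ means that $Kf\in\cB$ for some cutoff operator $K$ at $z$.
\item $(x_0,\xi_0)\notin\Char^\tau_{(\omega_0)}(a)$ means that $|a|/\omega_0$ has a positive lower bound in a neighbourhood of $z$.
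\end{enumerate}
The union of the three sets $\WF^\tau_{\cB}(f)$ is denoted by $\WF_{\cB}(f)$.
\end{defn}

The restrictions on $r$ and $\rho$ for the three types will amount to a single condition on $z=(y,\eta)$:
\begin{equation}\label{H}
r>0\ \text{ if $y$ is infinite},\qquad \rho>0\ \text{ if $\eta$ is infinite}.
\end{equation}
Let $\delta$ be the smallest non-zero number among $r$, $\rho$ and $1$. If \eqref{H} holds, and $\fy,\psi\in S^0$ vanish outside the supports of some cutoffs at $y$ and $\eta$ respectively, then
\begin{equation}\label{gain}
\fy\in\Psi(\eabs x^{N(r-\delta)}),\qquad \psi(D)\in\Psi(\eabs \xi^{N(\rho-\delta)}),\qquad N\ge0 .
\end{equation}
Indeed, either $r\ge\delta$, or else $r=0$, $y$ is finite and $\fy$ has compact support. The same applies to $\psi$. This is the only place where the type of $z$ enters.

\begin{lemma}\label{local}
Let $z=(y,\eta)$ satisfy \eqref{H}, and let $K_1$ be a cutoff operator at $z$. There are neighbourhoods $U$ of $y$ and $V$ of $\eta$ such that
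$$
\fy\,\psi(D)\,P\,(1-K_1)\in\Psi^{-\infty}
$$
for all $P\in\Psi$ and all $\fy,\psi\in S^0$ with $\supp\fy\subseteq U$ and $\supp\psi\subseteq V$.
\end{lemma}

\begin{proof}
Write $K_1=\fy_1\psi_1(D)$. Take cutoffs $\fy_2$ at $y$ and $\psi_2$ at $\eta$ with $\fy_2(1-\fy_1)=0$ and $\psi_2(1-\psi_1)=0$, and let $U=\{\fy_2=1\}$ and $V=\{\psi_2=1\}$.

If three operators satisfy $LM=L$ and $ML'=0$, then
$$
LTL'=L[M,T]L'
$$
for every $T$. Hence $LTL'=L\ad_M^N(T)L'$ for every $N$, where $\ad_M(T)=[M,T]$. We apply this with $(L,M,L')$ equal to $(\fy,\fy_2,1-\fy_1)$ and to $(\psi(D),\psi_2(D),1-\psi_1(D))$. Since $1-K_1=(1-\fy_1)+\fy_1(1-\psi_1(D))$, we obtain
\begin{align*}
\fy\,\psi(D)P(1-K_1)={}&\fy\,\ad_{\fy_2}^N\big(\psi(D)P\big)\,(1-\fy_1)\\
&+\fy\,\psi(D)\,\ad_{\psi_2(D)}^N(P\fy_1)\,(1-\psi_1(D)).
\end{align*}
Let $P\in\Psi^m$. By \eqref{rules} and \eqref{gain}, both terms belong to the class with weight
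$$
\eabs x^{N(r-\delta)}\eabs\xi^{N(\rho-\delta)}\,h^N\sigma^m=\sigma^{m-N\delta}.
$$
As $N$ is arbitrary, the lemma follows.
\end{proof}

The lemma has the following by-product, which is \cite[Theorem 2.6]{CJT}. It requires no parametrix, and it is not used in the proof of \eqref{main}.

\begin{thm}\label{global}
If $\cB$ is $\SG$-admissible, then $f\in\cS'$ belongs to $\cB$ if and only if $\WF_{\cB}(f)=\emptyset$.
\end{thm}

\begin{proof}
Necessity is clear. For the converse we may take $r=\rho=1$, since this only shrinks $\Psi^0$. At every $z\in\mathbf B^d\times\mathbf B^d$ there is a cutoff operator $K_z$ with $K_zf\in\cB$; for $z\in\rr{2d}$ this holds because $K_z\in\Psi^{-\infty}$. Let $U_z$ and $V_z$ be given by Lemma \ref{local}.

By compactness and Lebesgue's covering lemma, there are cutoffs $\chi_1,\dots,\chi_n$ such that the sets $\{\chi_j=1\}$ cover $\rr d$, and each $\supp\chi_j\times\supp\chi_k$ lies in some $U_z\times V_z$. The functions $\fy_j=\chi_j\prod_{i<j}(1-\chi_i)\in S^0$ have sum $1$, so that $f=\sum_{j,k}\fy_j\,\fy_k(D)f$. By the lemma, each term differs by a Schwartz function from some $\fy_j\,\fy_k(D)K_zf\in\cB$.
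\end{proof}

\section{Wave-front sets and pseudo-differential operators}\label{sec3}

We now come to the main result, \cite[Theorem 3.1]{CJT}.

\begin{thm}\label{mainthm}
Suppose that $r,\rho\in[0,1]$, that $(\cB,\cC)$ is $\SG$-ordered with respect to $\omega_0\in\mathscr P_{r,\rho}$, and that $a\in\SG^{(\omega_0)}_{r,\rho}$. Then
$$
\WF^\tau_{\cC}(\op_t(a)f)\subseteq \WF^\tau_{\cB}(f)
\subseteq \WF^\tau_{\cC}(\op_t(a)f)\cup \Char^\tau_{(\omega_0)}(a)
$$
for all $t\in\mathbf R$ and $f\in\cS'$, in each of the following cases:
\begin{enumerate}
\item $\tau=\psi$ and $\rho>0$;
\item $\tau=e$ and $r>0$;
\item $\tau=\psi e$ and $r,\rho>0$.
\end{enumerate}
\end{thm}

One more lemma is required.

\begin{lemma}\label{inverse}
If $R\in\Psi^{-\delta}$, then $Q(1-R)-1\in\Psi^{-\infty}$ for some $Q\in\Psi^0$.
\end{lemma}

\begin{proof}
Since $1-R^m=(1+R+\dots+R^{m-1})(1-R)$, we may replace $R$ by a power and assume that $R=\op(p)\in\Psi^{-d}$. Then $p$ and all its derivatives are in $L^2(\rr{2d})$. The assertion is not affected if a function in $C_0^\infty$ is subtracted from $p$, so we may also assume that
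$$
\|p\|:=(2\pi)^{-d/2}\|p\|_{L^2}\le 1/2 .
$$
By Plancherel's formula, $\|p\|$ is the Hilbert--Schmidt norm of $\op(p)$.

Write $R^j=\op(p_j)$. Differentiating a symbol in $x_k$ or $\xi_k$ amounts to commuting the operator with $\partial_{x_k}$ or $-ix_k$, so Leibniz' rule applies to products of operators. Thus $\op(\partial^\gamma p_j)$ is a sum of $j^{|\gamma|}$ products of $j$ factors $\op(\partial^\beta p)$, $\beta\le\gamma$, and in each product at most $|\gamma|$ factors differ from $R$. The Hilbert--Schmidt norm is submultiplicative, and therefore
$$
\|\partial^\gamma p_j\|\le C_\gamma\, j^{|\gamma|}\,2^{-j},\qquad j\ge1 .
$$
By Sobolev's embedding theorem, $q=1+\sum_{j\ge1}p_j$ is bounded together with all its derivatives, that is, $q\in\SG^{(1)}_{0,0}$. On $L^2$ the operator $Q=\op(q)$ is the geometric series $\sum_{j\ge0}R^j$. Hence
$$
Q(1-R)=1\qquad\text{and}\qquad Q=\sum_{0\le j<N}R^j+R^NQ
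$$
on $\cS$, and by continuity on $\cS'$.

The finite sum is in $\Psi^0$. Since $p_N\in\SG^{(\sigma^{-N})}_{0,0}$, the product rule \eqref{rules} for $r=\rho=0$ shows that all derivatives of the symbol of $R^NQ$ are $O(\sigma^{-N})$. Consequently $q$ satisfies \eqref{symbol} with $\omega=1$ when $|\alpha|,|\beta|\le N$. As $N$ is arbitrary, $Q\in\Psi^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $A=\op_t(a)$, and let $\equiv$ denote equality modulo $\cS$. In each of the three cases, the point $z$ attached to $(x_0,\xi_0)$ and $\tau$ satisfies \eqref{H}. All cutoff operators below are taken at $z$. By Lemma \ref{local}, if $K_1$ is a cutoff operator, then
\begin{equation}\label{insert}
KPg\equiv KPK_1g,\qquad P\in\Psi,\ g\in\cS',
\end{equation}
for every cutoff operator $K$ whose symbol is supported sufficiently close to $z$.

If $K_1f\in\cB$, then $KAf\equiv KA(K_1f)\in\cC$, because $KA\in\Psi(\omega_0)$. This is the first inclusion.

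Now let $(x_0,\xi_0)\notin\WF^\tau_{\cC}(Af)\cup\Char^\tau_{(\omega_0)}(a)$. Take a cutoff operator $\op(c_0)$ such that $|a|/\omega_0$ has a positive lower bound on $\supp c_0$. Then $b=c_0/a$, extended by zero, belongs to $\SG^{(1/\omega_0)}_{r,\rho}$ by the quotient rule. Some cutoff operator maps $Af$ into $\cC$, and by \eqref{insert} with $P=1$, so do all those supported sufficiently close to $z$. We can therefore choose $K_1=\op(c_1)$ with
$$
K_1Af\in\cC\qquad\text{and}\qquad bc_1a=c_1 .
$$
By \eqref{gain} with $N=1$ we have $K_1\in\Psi(\sigma^{-\delta}/h)$. Two applications of Proposition \ref{calculus}~(2) then give
$$
R:=K_1-\op(b)K_1A\in\Psi^{-\delta}.
$$
Let $Q$ be as in Lemma \ref{inverse}, and $K$ as in \eqref{insert}. Then
$$
Kf\equiv KQ(1-R)f=KQ(1-K_1)f+KQ\op(b)(K_1Af).
$$
The first term on the right is in $\cS$, by \eqref{insert} with $P=Q$. The second is in $\cB$, because $KQ\op(b)\in\Psi(1/\omega_0)$. Hence $(x_0,\xi_0)\notin\WF^\tau_{\cB}(f)$.
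\end{proof}

\section{Sequences of spaces}\label{sec4}

The proof of Theorem \ref{mainthm} uses no topology on $\cB$ or $\cC$, and not even that they are vector spaces. It applies to any subsets of $\cS'$ such that
\begin{equation}\label{algebraic}
\begin{gathered}
\cB+\cS\subseteq\cB,\qquad \cC+\cS\subseteq\cC,\qquad \Psi^0\cC\subseteq\cC,\\
\Psi(\omega_0)\cB\subseteq\cC,\qquad \Psi(1/\omega_0)\cC\subseteq\cB .
\end{gathered}
\end{equation}
For a family of spaces $(\cB_{j,k})$, the wave-front sets of $\cup\cap$-type and $\cap\cup$-type in \cite{CJT} are, by their definition, those of Definition \ref{wfdef} for the sets
$$
\bigcap_j\bigcup_k\cB_{j,k}\qquad\text{and}\qquad \bigcup_j\bigcap_k\cB_{j,k},
$$
respectively. So the extension of \eqref{main} to sequences given in \cite{CJT} is covered as well.

\begin{cor}
If every pair $(\cB_{j,k},\cC_{j,k})$ is $\SG$-ordered with respect to $\omega_0$, then the inclusions in Theorem \ref{mainthm} hold for the wave-front sets of $\cup\cap$-type, and for those of $\cap\cup$-type, with respect to $(\cB_{j,k})$ and $(\cC_{j,k})$.
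\end{cor}

\begin{proof}
The conditions \eqref{algebraic} are preserved when the same unions and intersections are formed in both members of the pairs.
\end{proof}

\end{document}
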